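# An Itô's formula for Lipschitz functionals of flows of conditional distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Itô's formula for functionals that are only Lipschitz on the Wasserstein space. Along a flow of conditional distributions, such a functional is almost surely differentiable in the directions of the common noise, and this derivative determines its martingale part. The flow must have a first order expansion with a Dini remainder, and we show that the Dini condition is sharp. As an application, we obtain a verification theorem for McKean–Vlasov control with Lipschitz data and no assumption on the value function. It covers non-convex problems with individual controls, under a common noise which is non-degenerate but may be arbitrarily small and smooth.

## 1 Introduction

Itô's formula describes the image of a semimartingale under a $C^2$ function, and much work has gone into lowering this regularity. Gozzi and Russo [16] showed that $C^1$ is enough to identify the martingale part. Below $C^1$, see Föllmer and Protter [13] for Sobolev functions of Brownian motion, Lowther [19] for Lipschitz functions of a real semimartingale, and Ananova and Cont [2] for a recent pathwise formula.

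In mean-field problems with common noise, the state is a flow of conditional laws. The usual formulas for such flows need two derivatives [6, 8, 18]. Bouchard, Tan and Wang [5] reduced this to one continuous derivative. They deduced a verification theorem for controls acting on the drift of the common noise, assuming that the value function is $C^1$. This assumption can fail. It is typically derived from convexity [4, 5], and without convexity or common noise, regularity is known on an open dense set [7]. What Lipschitz data do provide is a value function that is Lipschitz for the Wasserstein distance $\mathcal W_2$.

We show that this is enough. Let $m_t=\mathcal L(X_t\mid W^\circ)$, where $W^\circ=(W^{\circ,i})_{i\ge1}$ is the common noise, and suppose that
$$X_t-X_s=\sigma_s(W_t-W_s)+\sum_i\sigma^{\circ,i}_s(W^{\circ,i}_t-W^{\circ,i}_s)+R_{s,t},$$
$$\|R_{s,t}\|_{L^2}\le\sqrt{t-s}\;\varpi(t-s),\qquad \int_0^1\frac{\varpi(h)}h\,dh<\infty .$$
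This holds for McKean–Vlasov equations with bounded Hölder volatilities, possibly degenerate, and an arbitrary bounded adapted drift. Let $F$ be continuous, and Lipschitz in the measure. We prove that, for every $t>0$, $F(t,\cdot)$ is a.s. differentiable at $m_t$ in the directions $\sigma_t^{\circ,i}$. Its derivative $p_t$ satisfies
$$F(t,m_t)=F(0,m_0)+\sum_i\int_0^t\mathbb E\big[p_s\cdot\sigma_s^{\circ,i}\,\big|\,W^\circ\big]\,dW^{\circ,i}_s+\Gamma_t ,$$
where $\Gamma$ is an orthogonal process. Without the Dini condition, both statements can fail, even for a semimartingale with constant volatility.

The first statement is a Rademacher theorem on the Wasserstein space. The closest result we know is due to Dello Schiavo [11] and assumes a quasi-invariant reference measure. We make no such assumption on the law of $m_t$. Freezing the coefficients near time $t$ is an idea of Fournier and Printems [14] and Debussche and Romito [9], who used it to prove existence of densities. We combine it with a martingale across scales, as in the martingale proof of Lebesgue's differentiation theorem.

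Our second result concerns the maximization of
$$J(\alpha)=\mathbb E\Big[\int_0^TL(t,X_t,m_t,\alpha_t)\,dt+g(m_T)\Big],$$
where the control $\alpha$ enters the drift $b$ of $X$ and may depend on the individual noise. Assume that the data are Lipschitz, that $\sigma$ is elliptic, and that the common noise fields span a dense subspace of $L^2(\mu)$ for each $\mu$. Then the derivative $D_mV$ of the value function exists along every controlled flow, and
$$V(0,m_0)-J(\alpha)=\mathbb E\int_0^T\Big(\max_a\,(L+b\cdot D_mV)(a)-(L+b\cdot D_mV)(\alpha_t)\Big)dt .$$
Thus a control is optimal if and only if it maximizes the Hamiltonian. We also treat controls adapted to a common noise that may be degenerate. For Lipschitz data, this removes the $C^1$ assumption from the verification theorem of [5].

Earlier first order arguments, such as [5] and Fuhrman and Tessitore [15], ask that the control lie in the range of the noise, so that Girsanov's theorem applies. Viscosity verification theorems such as [17] use second order superdifferentials, and regularization results such as Delarue [10] use a smoothing effect of the noise. None of these is needed here.

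Section 2 contains the formula and the proof of its sharpness. Section 3 contains the verification theorem.

## 2 An Itô's formula for Lipschitz functionals

### 2.1 Preliminaries

Let $\Omega^0$ be the canonical space of a sequence $W^\circ=(W^{\circ,i})_{i\ge1}$ of independent real Brownian motions, with filtration $\mathbb G=(\mathcal G_t)$, and set $\mathcal G=\mathcal G_\infty$. Let $\Omega^1=[0,1]\times C(\mathbb R_+,\mathbb R^d)$ carry the product of the Lebesgue and Wiener measures. Its canonical Brownian motion is $W$, and $\mathcal F^1_t$ is generated by the first coordinate and by $W$ up to time $t$.

We work on $\Omega=\Omega^0\times\Omega^1$ with the augmented product filtration $\mathbb F$. We write $\mathbb E^\circ=\mathbb E[\,\cdot\mid\mathcal G]$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Constants $C$ may change from line to line.

Let $\mathbb H=L^2(\Omega^1;\mathbb R^d)$. A square integrable random vector on $\Omega$ is also viewed as an $\mathbb H$-valued random variable on $\Omega^0$. For a function $F$ on $\mathcal P_2(\mathbb R^d)$ and $\xi\in\mathbb H$, we write $F(\xi)=F(\mathcal L(\xi))$. If $F$ is Lipschitz for $\mathcal W_2$, this lift is Lipschitz on $\mathbb H$.

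**Definition 2.1.** A Lipschitz function $f$ on $\mathbb H$ is *differentiable at $\xi$ along a closed subspace $\mathcal T$* if there is $p\in\mathcal T$ such that
$$f(\xi+hv)=f(\xi)+h\langle p,v\rangle+o(h)\quad\text{for every }v\in\mathcal T .$$

In this case $\|p\|_{\mathbb H}\le\mathrm{Lip}(f)$, and the expansion is uniform for $v$ in compact subsets of $\mathcal T$. It suffices that the directional derivatives exist and be linear on a dense subspace of $\mathcal T$.

**Definition 2.2** ([16]). For continuous processes $Y$ and $N$, the covariation $[Y,N]_t$ is the limit of $\frac1\varepsilon\int_0^t(Y_{s+\varepsilon}-Y_s)(N_{s+\varepsilon}-N_s)\,ds$, locally uniformly in probability (u.c.p.), when this limit exists. An adapted process $\Gamma$ is *orthogonal* if $[\Gamma,N]=0$ for every continuous local martingale $N$. A *weak Dirichlet process* is the sum of a local martingale and an orthogonal process.

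For continuous processes, this decomposition is unique up to the initial values.

### 2.2 Main result

**Assumption 2.3.** The $\mathbb R^d$-valued process $X$ is continuous and adapted, with $\mathbb E\sup_{t\le T}|X_t|^2<\infty$ for all $T$. There are progressive processes $\sigma$ and $\sigma^{\circ,i}$ with $|\sigma|^2+\sum_i|\sigma^{\circ,i}|^2\le K^2$, and a non-decreasing function $\varpi$, such that:

(i) for $0\le t-s\le1$, the remainder
$$R_{s,t}:=X_t-X_s-\sigma_s(W_t-W_s)-\sum_i\sigma_s^{\circ,i}(W^{\circ,i}_t-W^{\circ,i}_s)$$
satisfies $\|R_{s,t}\|_2\le\sqrt{t-s}\,\varpi(t-s)$;

(ii) $\int_0^1\varpi(h)\,dh/h<\infty$.

The flow $m_t=\mathcal L(X_t\mid\mathcal G)$ has continuous paths, by dominated convergence. Let $\mathcal T_t$ be the closed span of the $\sigma_t^{\circ,i}$ in $\mathbb H$.

**Theorem 2.4.** *Let Assumption 2.3 hold. Let $F:\mathbb R_+\times\mathcal P_2(\mathbb R^d)\to\mathbb R$ be continuous, and Lipschitz for $\mathcal W_2$ uniformly in time.*

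*(i) For every $t>0$, almost surely, $F(t,\cdot)$ is differentiable at $X_t$ along $\mathcal T_t$.*

*(ii) Let $p_t$ be this derivative and $\zeta^i_t=\mathbb E^\circ[p_t\cdot\sigma_t^{\circ,i}]$. Then*
$$F(t,m_t)=F(0,m_0)+\sum_i\int_0^t\zeta^i_s\,dW^{\circ,i}_s+\Gamma_t,\qquad t\ge0,\tag{2.1}$$
*where $\Gamma$ is an orthogonal process.*

**Remark 2.5.** (i) By Itô's isometry, Assumption 2.3 holds for an Itô process whose drift is bounded in $L^2$ and whose volatilities are bounded and Dini continuous in $L^2$. The drift needs no regularity. In general, $X$ need not be a semimartingale.

(ii) If $F$ is also $C^1$ in the sense of [5], then $p_t$ is the projection of $D_mF(t,m_t,X_t)$ on $\mathcal T_t$, and the integrand in (2.1) is that of [5]. Our theorem does not contain theirs, which needs no Dini condition and allows more general filtrations and martingales.

*Proof of Theorem 2.4.* We may assume that $F$ is $1$-Lipschitz. For $n\ge1$, set
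$$B=(W^{\circ,1},\dots,W^{\circ,n}),\qquad S_tx=\sum_{i\le n}x_i\sigma_t^{\circ,i}\in\mathbb H\quad(x\in\mathbb R^n).$$
For $h=t-s\le 1/2$, we have
$$R_{s,t+h}-R_{s,t}-R_{t,t+h}=(\sigma_t-\sigma_s)(W_{t+h}-W_t)+\sum_i(\sigma_t^{\circ,i}-\sigma_s^{\circ,i})(W^{\circ,i}_{t+h}-W^{\circ,i}_t).$$
Taking $L^2$ norms, with the Hilbert–Schmidt norm on $S$, gives
$$\|S_t-S_s\|_2\le4\varpi(2(t-s)).\tag{2.2}$$

(i) Lemma 2.6 below shows that, a.s., $x\mapsto F(t,X_t+S_tx)$ is differentiable at $0$ for every $n$. This proves (i).

The processes $\zeta^i$ are limits of difference quotients, so they have progressive versions, and $\sum_i|\zeta^i|^2\le K^2$. The projection of $p_t$ on the range of $S_t$ is a combination of $\sigma^{\circ,1}_t,\dots,\sigma_t^{\circ,n}$. Its coefficients are Borel functions of the Gram matrix of these vectors and of $\zeta^1_t,\dots,\zeta^n_t$. Letting $n\to\infty$ gives a progressive version of $p$.

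(ii) Define $\Gamma$ by (2.1). The element $\bar X^\varepsilon_s=X_s+\sigma_s(W_{s+\varepsilon}-W_s)$ of $\mathbb H$ is $\mathcal G_s$-measurable. Write $\Gamma_{s+\varepsilon}-\Gamma_s=g^\varepsilon_s+Q_s^\varepsilon$, where
$$g^\varepsilon_s=F(s+\varepsilon,\bar X_s^\varepsilon)-F(s,X_s),$$
$$Q^\varepsilon_s=F(s+\varepsilon,X_{s+\varepsilon})-F(s+\varepsilon,\bar X_s^\varepsilon)-\int_s^{s+\varepsilon}\zeta\cdot dW^\circ .$$
Let $N$ be a continuous local martingale. By Lemma 2.7 below and the Cauchy–Schwarz inequality, $Q^\varepsilon$ contributes nothing to $[\Gamma,N]$.

The process $g^\varepsilon$ is adapted. It tends to $0$ locally uniformly, a.s., because $\|\bar X^\varepsilon_s-X_s\|_{\mathbb H}\le K\sqrt\varepsilon$ and $F$ and $m$ are continuous. As in [5, 16], the stochastic Fubini theorem gives
$$\frac1\varepsilon\int_0^tg_s^\varepsilon(N_{s+\varepsilon}-N_s)\,ds=\int_0^t\Big(\frac1\varepsilon\int_{(r-\varepsilon)^+}^rg^\varepsilon_s\,ds\Big)dN_r+\text{error}.$$
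The error is at most $\sup_{s\le t}|g_s^\varepsilon|$ times the oscillation of $N$ on $[t,t+\varepsilon]$. Both terms tend to $0$ u.c.p., so $[\Gamma,N]=0$. ∎

**Lemma 2.6.** *Let $f$ be $1$-Lipschitz on $\mathbb H$, $t>0$ and $n\ge1$. Almost surely, $x\mapsto f(X_t+S_tx)$ is differentiable at $0$.*

*Proof.* (i) *Frozen coefficients.* For large $k$, set
$$s_k=t-4^{-k},\quad\varpi_k=\varpi(4^{-k}),\quad x_k=B_t-B_{s_k},\quad\mathcal H_k=\mathcal G_{s_k}\vee\sigma(W^{\circ,i},\,i>n).$$
The sequence $(\varpi_k)$ is non-increasing and summable, so $\varpi_k\le C/k$. The vector $x_k$ is independent of $\mathcal H_k$, and
$$\xi_k:=X_t-R_{s_k,t}=\eta_k+S_{s_k}x_k,\qquad\|X_t-\xi_k\|_2\le2^{-k}\varpi_k,\tag{2.3}$$
where $\eta_k$ is an $\mathcal H_k$-measurable element of $\mathbb H$.

Let $\phi_j(x)=f(\eta_j+S_{s_j}x)$. This is an $\mathcal H_j$-measurable, $K$-Lipschitz function on $\mathbb R^n$. Let $(P_h)$ be the Brownian semigroup. For $k\ge j$, Gaussian integration by parts gives
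$$Y_{j,k}:=\nabla P_{4^{-k}}\phi_j(x_j-x_k)=4^k\,\mathbb E[f(\xi_j)\,x_k\mid\mathcal H_k].$$
The first expression shows that $(Y_{j,k})_{k\ge j}$ is a martingale bounded by $K$. Set $Y_k=Y_{k,k}$. The second expression, Bessel's inequality and (2.3) give
$$\|Y_{j,k}-Y_k\|_2\le2^k\|\xi_j-\xi_k\|_2\le2^{k-j+1}\varpi_j.\tag{2.4}$$

(ii) *Convergence of the slopes.* By (2.4) and the martingale property,
$$\big\|\mathbb E[Y_{k+1}\mid\mathcal H_k]-Y_k\big\|_2\le\|Y_{k+1}-Y_{k,k+1}\|_2\le4\varpi_k .$$
So $(Y_k)$ is the sum of an $L^2$-bounded martingale and a process whose increments have summable $L^2$ norms. It converges a.s. to some $Y_\infty$. Moreover, for every increasing sequence of integers $(k_q)$,
$$\sum_q\|Y_{k_{q+1}}-Y_{k_q}\|_2^2<\infty.\tag{2.5}$$

(iii) *Flatness on blocks of scales.* Take $k_q=\lfloor\frac18q\log_2q\rfloor$, for large $q$. Then $2^{k_{q+1}-k_q}$ is comparable to $q^{1/8}$, and $\varpi_{k_q}\le C/q$. Given $q$, write $j=k_{q-1}$ and $l=k_{q+2}$, and set
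$$I_q=[2^{-k_{q+1}},2^{-k_q}],\qquad y_q=x_j-x_l,\qquad\psi_q(x)=P_{4^{-l}}\phi_j(x)-Y_j\cdot x .$$
Since $\nabla\psi_q(y_q)=Y_{j,l}-Y_j$, estimate (2.4) yields
$$\|\nabla\psi_q(y_q)\|_2\le\|Y_l-Y_j\|_2+Cq^{-5/8}.$$
By (2.5), the right-hand side is square summable in $q$.

The function $\psi_q$ is $\mathcal H_j$-measurable. Given $\mathcal H_j$, the vector $y_q$ has law $N(0,\beta^2I)$, where $\beta^2=4^{-j}-4^{-l}$. With $\gamma$ the standard Gaussian measure, define
$$\psi_q^*(y)=\sup_{0<\rho<1}\int\big|\nabla\psi_q\big(\sqrt{1-\rho^2}\,y+\rho\beta z\big)\big|\,\gamma(dz).$$
The maximal operator of the Ornstein–Uhlenbeck semigroup is bounded on $L^2(\gamma)$, by Stein's maximal theorem [21, Chapter III]. Hence $\sum_q\|\psi_q^*(y_q)\|_2^2<\infty$, and $\psi^*_q(y_q)\to0$ a.s.

Suppose that $r<\beta$ and $r|y|\le\beta^2$, and take $\rho=r/\beta$. The kernel above is then Gaussian, with variance $r^2$ and centre within distance $r$ of $y$. Its density is at least $c\,r^{-n}$ on the ball of centre $y$ and radius $r$. Therefore
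$$r^{-n}\int_{|x-y|\le r}|\nabla\psi_q(x)|\,dx\le C\psi_q^*(y).$$
For $r\in I_q$ we have $r/\beta\le Cq^{-1/8}$. By the Borel–Cantelli lemma, $|y_q|/\beta\le q^{1/16}$ for large $q$, a.s. So the last estimate applies at $y=y_q$, for all $r\in I_q$ and all large $q$.

The functions $x\mapsto(\psi_q(y_q+rx)-\psi_q(y_q))/r$ are $2K$-Lipschitz on the unit ball, vanish at $0$, and have gradients tending to $0$ in $L^1$. By the Arzelà–Ascoli theorem,
$$\sup_{r\in I_q}\ \sup_{|x|\le r}\frac{|\psi_q(y_q+x)-\psi_q(y_q)|}r\longrightarrow0\quad\text{a.s.}\tag{2.6}$$

(iv) *Conclusion.* For $r\in I_q$ and $|x|\le r$,
$$|f(X_t+S_tx)-P_{4^{-l}}\phi_j(y_q+x)|\le\|X_t-\xi_j\|_{\mathbb H}+K|x_l|+r\,|S_t-S_{s_j}|+C2^{-l}.$$
After division by $r$, each term tends to $0$ a.s., uniformly in $r\in I_q$:

- the first, because $2^{k_{q+1}}\|X_t-\xi_j\|_2\le Cq^{-3/4}$, which is square summable;
- the second, because $2^{k_{q+1}}x_l$ is Gaussian with standard deviation $O(q^{-1/8})$;
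- the third, by (2.2) and the Dini condition;
- the fourth, because $2^{k_{q+1}-l}=O(q^{-1/8})$.

The intervals $I_q$ cover a punctured right neighbourhood of $0$. Together with (2.6) and $Y_j\to Y_\infty$, this gives $f(X_t+S_tx)=f(X_t)+Y_\infty\cdot x+o(|x|)$ a.s. ∎

**Lemma 2.7.** *For every $T$, $\frac1\varepsilon\int_0^T\mathbb E|Q_s^\varepsilon|^2ds\to0$ as $\varepsilon\to0$.*

*Proof.* Fix $n$. Write $r=s+\varepsilon$, $\Delta=B_r-B_s$ and $\bar\zeta=(\zeta^1,\dots,\zeta^n)$. We have
$$X_r-S_r\Delta-\bar X^\varepsilon_s=R_{s,r}+(S_s-S_r)\Delta+\sum_{i>n}\sigma^{\circ,i}_s(W^{\circ,i}_r-W_s^{\circ,i}).$$
By (2.2), the boundedness of $S$ and the Cauchy–Schwarz inequality, the squared $L^2$ norm of this quantity is at most
$$C\varepsilon\Big(\varpi(\varepsilon)^2+C_n\varpi(2\varepsilon)+\mathbb E\sum_{i>n}|\sigma_s^{\circ,i}|^2\Big).$$
Similarly,
$$\int_s^r\zeta\cdot dW^\circ-\bar\zeta_r\cdot\Delta=\int_s^r(\bar\zeta_u-\bar\zeta_s)\cdot dB_u+(\bar\zeta_s-\bar\zeta_r)\cdot\Delta+\sum_{i>n}\int_s^r\zeta^i\,dW^{\circ,i}.$$
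The process $\bar\zeta$ is bounded, and time translations are continuous in $L^2(ds\otimes d\mathbb P)$. So the integrals in $s$ of the squared $L^2$ norms of the first two terms are $o(\varepsilon)$.

Finally, Lemma 2.6 at time $r$ gives
$$|F(r,X_r)-F(r,X_r-S_r\Delta)-\bar\zeta_r\cdot\Delta|\le\kappa_r(|\Delta|)\,|\Delta|,$$
where $\kappa_r\le2K$ and $\kappa_r(0+)=0$ a.s. For fixed $r$, the squared $L^2$ norm of the right-hand side is $o(\varepsilon)$, by Cauchy–Schwarz, and it is $O(\varepsilon)$ uniformly in $r$. Since $|\zeta^i|^2\le\mathbb E^\circ|\sigma^{\circ,i}|^2$, we obtain
$$\limsup_{\varepsilon\to0}\frac1\varepsilon\int_0^T\mathbb E|Q^\varepsilon_s|^2ds\le C\,\mathbb E\int_0^{T+1}\sum_{i>n}|\sigma_s^{\circ,i}|^2ds,$$
with $C$ independent of $n$. Let $n\to\infty$. ∎

### 2.3 Sharpness of the Dini condition

The next result applies, for instance, to $\varpi(h)=1/\log(e^4/h)$.

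**Theorem 2.8.** *Let $\varpi:(0,1]\to(0,\infty)$ be non-decreasing, with $\varpi(0+)=0$ and $h^{-1/4}\varpi(h)$ non-increasing. Assume that $\int_0^1\varpi(h)\,dh/h=\infty$. Let $d=1$ and $B=W^{\circ,1}$. There exist a semimartingale*
$$X_t=X_0+\int_0^t\beta_s\,ds+B_t,\qquad\sup_s\mathbb E|\beta_s|<\infty,$$
*satisfying all of Assumption 2.3 except (ii), and a function $F$ as in Theorem 2.4, such that:*

*(i) $F(t,\cdot)$ is not differentiable at $X_t$ along $\mathcal T_t$, on a subset of $[0,1]\times\Omega$ of measure at least $4/5$;*

*(ii) $[F(\cdot,m),B]$ does not exist, so $F(\cdot,m)$ is not a weak Dirichlet process.*

*Proof.* The flow will record one recent binary digit of $B$ at every scale. The slope of $F$ will be a bounded dyadic martingale, a classical device for building non-differentiable Lipschitz functions, steered by these records.

(i) *The flow.* Fix a small $\delta>0$, and then a small $c>0$. For $k\ge1$, set
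$$\varpi_k=c\,\varpi(4^{-k})\le\tfrac14,\qquad\ell_k=\delta^24^{-k},\qquad\mathsf r_k(x)=(-1)^{\lfloor2^kx\rfloor}.$$
Let $\theta$ and $\chi$ be continuous $1$-periodic functions with values in $[0,1]$. On $[0,1]$, take $\theta(s)=\min(1,s/\delta,(1-s)/\delta)$, and let $\chi$ equal $1$ on $[2\delta,1-2\delta]$ and $0$ outside $[\delta,1-\delta]$. Put
$$\theta_k(t)=\theta(t/\ell_k),\quad\chi_k(t)=\chi(t/\ell_k),\quad b_k(t)=\mathsf r_k\big(B_{\ell_k\lfloor t/\ell_k\rfloor}\big),\quad u_k(t)=\chi_k(t)\,b_k(t).$$
Let $\kappa$ be an $\mathcal F^1_0$-measurable label in $\{0,1,\dots\}$, with $\mathbb P(\kappa=k)=M_k:=4^{-k}k^{-4}$ for $k\ge1$. Then $M_0:=\mathbb P(\kappa=0)\ge2/3$. Define
$$X_t=\kappa^3+B_t+\kappa^2\varpi_\kappa\,\theta_\kappa(t)\,b_\kappa(t),$$
where the last term is $0$ for $\kappa=0$.

The process $\theta_kb_k$ is adapted, bounded by $1$ and $\delta^{-3}4^k$-Lipschitz. Hence $\mathbb E|\beta_s|\le\delta^{-3}\sum_k\varpi_kk^{-2}<\infty$. For $h=t-s\le1$,
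$$\|R_{s,t}\|_2^2\le\sum_k\varpi_k^2\,4^{-k}\min(4,\delta^{-6}16^kh^2)\le C_\delta\,c^2\,h\,\varpi(h)^2.$$
Here we used $\varpi_k\le c\varpi(h)$ when $4^{-k}\le h$, and $\varpi_k^2\le c^2\varpi(h)^2(4^{-k}/h)^{1/2}$ otherwise. Assumption 2.3(i) follows for small $c$.

(ii) *The functional.* Since $\sum_k\varpi_k=\infty$, we can split the positive integers into consecutive blocks $[n_j,n_{j+1})$ such that
$$w_j:=\sum_{n_j\le k<n_{j+1}}\varpi_k\ \ge\ j\Big(1+\sum_{k<n_j}\varpi_k\Big).$$
Set $e_k=(-1)^j$ on block $j$. For $x\in\mathbb R$ and $u\in[-1,1]^{\mathbb N}$, define
$$G_1=0,\qquad G_{k+1}=G_k+e_k\varpi_ku_k\,\mathsf r_k(x)\,(1-G_k^2),\qquad\Phi_k(x,u)=\int_0^xG_k(y,u)\,dy.$$
Then $|G_k|<1$. The function $G_k$ depends only on $x,u_1,\dots,u_{k-1}$, and is constant in $x$ on dyadic intervals of length $2^{1-k}$. Since $\mathsf r_k$ has mean zero on these intervals, $|\Phi_{k+1}-\Phi_k|\le\varpi_k2^{-k}$. Thus $\Phi=\lim_k\Phi_k$ is continuous, $1$-periodic and $1$-Lipschitz in $x$, and
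$$|\Phi-\Phi_k|\le2\varpi_k2^{-k},\qquad\Phi=\Phi_k\ \text{ for }x\in2^{1-k}\mathbb Z.\tag{2.7}$$

For $b\in\{\pm1\}^{\mathbb N}$, let $\mu_{t,x,b}$ be the law of $\kappa^3+x+\kappa^2\varpi_\kappa\theta_\kappa(t)b_\kappa$. Its atoms are ordered by their labels. So the distance $D=\mathcal W_2(\mu_{t,x,b},\mu_{t,x',b'})$ satisfies
$$D^2=M_0|x-x'|^2+\sum_{k\ge1}M_k\big|x-x'+k^2\varpi_k\theta_k(t)(b_k-b'_k)\big|^2 .$$
In particular $|x-x'|\le2D$. Write $\chi(t)b=(\chi_k(t)b_k)_k$. If $\chi(t)b$ and $\chi(t)b'$ first differ at index $k$, then $\theta_k(t)=1$, and so $2\varpi_k2^{-k}\le3D$. By (2.7),
$$|\Phi(x,\chi(t)b)-\Phi(x',\chi(t)b')|\le8D.$$
Therefore
$$F(t,\nu):=\inf_{x,b}\big\{\Phi(x,\chi(t)b)+8\,\mathcal W_2(\nu,\mu_{t,x,b})\big\}$$
is continuous, is $8$-Lipschitz in $\nu$, and satisfies $F(t,X_t+y)=\Phi(B_t+y,u(t))$ for all $y\in\mathbb R$.

(iii) *Oscillation of the slopes.* Let $z_k(t)=u_k(t)\,\mathsf r_k(B_t)$. If $s\ge4^{-k}$ and $0\le t-s\le\ell_k$, then
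$$\mathbb P\big(\mathsf r_k(B_t)\ne\mathsf r_k(B_s)\big)\le\mathbb P\big(\mathrm{dist}(B_s,2^{-k}\mathbb Z)\le|B_t-B_s|\big)\le C\delta .$$
Hence we can choose $\delta$ so that $\mathbb E\int_0^1(1-z_k)\,dt\le1/20$ for large $k$. By Markov's inequality, for large $j$, the set
$$E_j=\Big\{(t,\omega)\in[0,1]\times\Omega:\sum_{n_j\le k<n_{j+1}}\varpi_kz_k(t)\ge w_j/2\Big\}$$
has measure at least $9/10$. At the point $(B_t,u(t))$, the recursion gives
$$\operatorname{artanh}G_{k+1}-\operatorname{artanh}G_k=e_k\varpi_kz_k(t)+O(\varpi_k^2),$$
with a universal constant. By the choice of the blocks, $(-1)^j\operatorname{artanh}G_{n_{j+1}}\ge w_j(\frac12-o(1))$ on $E_j$. So, for large $j$,
$$(-1)^jG_{n_{j+1}}(B_t,u(t))\ge\tfrac12\quad\text{on }E_j.\tag{2.8}$$

By (2.7), $G_k(x,u)$ is the difference quotient of $\Phi(\cdot,u)$ over a dyadic interval containing $x$. It therefore converges whenever $\Phi(\cdot,u)$ is differentiable at $x$. By (2.8), it diverges on $\limsup_j(E_j\cap E_{j+1})$, which has measure at least $4/5$. This proves the first claim.

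(iv) *The covariation.* Take $\varepsilon=\delta\ell_k$ and $r=s+\varepsilon$. Then $u_1(r),\dots,u_{k-1}(r)$ are $\mathcal G_s$-measurable. By (2.7),
$$F(r,m_r)-F(s,m_s)=\big[\Phi_k(B_r,u(r))-\Phi_k(B_s,u(r))\big]+g_s+O(\varpi_k2^{-k}),$$
where $g$ is adapted and uniformly bounded, and the bracket is at most $|B_r-B_s|$ in absolute value. Multiply by $(B_r-B_s)/\varepsilon$, integrate over $s\in[0,1]$, and call the result $\Lambda_k$.

The term in $g$ is a stochastic integral with bounded integrand, so $(\Lambda_k)$ is bounded in $L^2$. Gaussian integration by parts gives
$$\mathbb E\Lambda_k=\mathbb E\int_0^1G_k(B_t,u(t))\,dt+o(1).$$
By (2.8), $(-1)^j\,\mathbb E\Lambda_{n_{j+1}}\ge1/3$ for large $j$. Thus $\Lambda_k$ cannot converge in probability. ∎

## 3 A verification theorem for McKean–Vlasov optimal control problems

Let $A$ be a compact metric space and $T>0$. For an $A$-valued control $\alpha$, consider
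$$dX_t=b(t,X_t,m_t,\alpha_t)\,dt+\sigma(t,X_t,m_t)\,dW_t+\sum_i\sigma^{\circ,i}(t,X_t,m_t)\,dW_t^{\circ,i},\qquad m_t=\mathcal L(X_t\mid\mathcal G).$$
Given $\xi\in L^2(\mathcal F_s^1)$ with law $\mu$, and the solution starting from $X_s=\xi$, set
$$J(s,\xi,\alpha)=\mathbb E\Big[\int_s^TL(t,X_t,m_t,\alpha_t)\,dt+g(m_T)\Big],\qquad V(s,\mu)=\sup_\alpha J(s,\xi,\alpha).$$
Let $\mathcal T_{t,\mu}$ be the closed span of the fields $\sigma^{\circ,i}(t,\cdot,\mu)$ in $L^2(\mu;\mathbb R^d)$.

**Assumption 3.1.** The functions $b,\sigma,\sigma^\circ,L,g$ are bounded and continuous. They are Lipschitz in $(x,\mu)$ and $\frac12$-Hölder in $t$, uniformly in the other variables. For $\sigma^\circ$, this refers to the norm $(\sum_i|\sigma^{\circ,i}|^2)^{1/2}$. Moreover, one of the following holds.

**(I)** *Individual controls.* The controls are the $\mathbb F$-progressive processes, $\sigma$ has a bounded inverse, and $\mathcal T_{t,\mu}=L^2(\mu;\mathbb R^d)$ for all $(t,\mu)$.

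**(C)** *Common controls.* The controls are the $\mathbb G$-progressive processes, and $b(t,\cdot,\mu,a)-b(t,\cdot,\mu,a')\in\mathcal T_{t,\mu}$ for all $t,\mu,a,a'$.

For $p\in L^2(\mu;\mathbb R^d)$, the Hamiltonian is
$$H(t,\mu,p)=\int\max_a\,(L+b\cdot p)\,d\mu\ \text{ in case (I)},\qquad H(t,\mu,p)=\max_a\int(L+b\cdot p)\,d\mu\ \text{ in case (C)}.$$
We denote by $D_mV(t,\mu,\cdot)$ the element of $\mathcal T_{t,\mu}$, when it exists, such that
$$V(t,(\mathrm{id}+hv)_\#\mu)=V(t,\mu)+h\int D_mV(t,\mu,x)\cdot v(x)\,\mu(dx)+o(h)\quad\text{for all }v\in\mathcal T_{t,\mu}.$$

**Theorem 3.2.** *Let Assumption 3.1 hold. Let $\alpha$ be any control, with state $X$ started from $X_0\in L^2(\mathcal F^1_0)$ and flow $m$.*

*(i) For every $t\in(0,T)$, $D_mV(t,m_t,\cdot)$ exists a.s.*

*(ii) Set $p_t=D_mV(t,m_t,X_t)$ and*
$$\Delta_t=H\big(t,m_t,D_mV(t,m_t,\cdot)\big)-\mathbb E^\circ\big[L(t,X_t,m_t,\alpha_t)+b(t,X_t,m_t,\alpha_t)\cdot p_t\big]\ \ge0 .$$
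*Then, almost surely,*
$$V(0,m_0)+\sum_i\int_0^T\mathbb E^\circ[p_t\cdot\sigma^{\circ,i}(t,X_t,m_t)]\,dW_t^{\circ,i}=g(m_T)+\int_0^T\big(\mathbb E^\circ[L(t,X_t,m_t,\alpha_t)]+\Delta_t\big)dt.\tag{3.1}$$

*(iii) We have $V(0,m_0)-J(0,X_0,\alpha)=\mathbb E\int_0^T\Delta_t\,dt$. In particular, $\alpha$ is optimal if and only if it attains the maximum in the Hamiltonian, $dt\otimes d\mathbb P$-a.e.*

**Remark 3.3.** (i) The integrand on the left of (3.1) is a bounded Borel function $\zeta(t,m_t)$ that does not depend on the control. This gives a duality result. The number $V(0,m_0)$ is the least $v$ for which some bounded Borel $\ell^2$-valued $\phi$ satisfies
$$v+\int_0^T\phi(t,m_t)\cdot dW_t^\circ\ge g(m_T)+\int_0^T\mathbb E^\circ[L]\,dt\quad\text{a.s., for every control}.$$
Indeed, $\phi=\zeta$ works for $v=V(0,m_0)$, and taking expectations rules out smaller $v$.

(ii) The problems of [5] have finitely many common noises and $b=\sigma^\circ a$, so they belong to case (C). Take a constant control $a_0$ and put $X^0_t=W^\circ_t+a_0t$. Then (3.1) reads
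$$V(0,m_0)+\int_0^T\zeta(t,m_t)\cdot dX^0_t=g(m_T)+\int_0^TH\,dt .$$
This is the identity of [5, Theorem 3.1], obtained here for Lipschitz data without any differentiability assumption. It persists under Girsanov changes of measure. Taking expectations shows that every Borel maximizer of $H$ is an optimal feedback in the weak formulation of [5].

(iii) We do not treat controlled volatilities, and we do not claim that an optimal strong control exists. Case (I) needs infinitely many common noises. For individual controls and an arbitrary common noise, the proof still gives (ii) and (iii) if $V$ is $C^1$ with bounded $D_mV$, since (3.3) below is then immediate.

*Proof of Theorem 3.2.* (i) Extend the coefficients and the control constantly after $T$. The process $X$ satisfies Assumption 2.3 with $\varpi(h)=C\sqrt h$. By Lemma 3.4 below, $V$ is continuous, and Lipschitz in $\mu$. So Theorem 2.4 applies. It gives (i), the bound $\|p_t\|_{\mathbb H}\le C$, and a progressive version of $p$.

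(ii) *Step 1: a uniform expansion.* In case (I), let $\mathcal K_r=\{v\in\mathbb H:|v|\le2\|b\|_\infty\}$. In case (C), let $\mathcal K_r$ be the closed convex hull in $\mathbb H$ of the elements $b(r,X_r,m_r,a)-b(r,X_r,m_r,a')$, for $a,a'\in A$. Define
$$e_r(h)=\sup_{v\in\mathcal K_r}\frac1h\big|V(r,X_r+hv)-V(r,X_r)-h\langle p_r,v\rangle\big|\ \le C.\tag{3.2}$$
The supremum can be taken over a countable family, so $e$ is measurable. We claim that, for each $r\in(0,T)$,
$$e_r(h)\to0\quad\text{a.s. as }h\to0.\tag{3.3}$$
In case (C), this holds because $\mathcal K_r$ is a compact subset of $\mathcal T_r$.

In case (I), fix $\omega^0$ such that $D_mV(r,m_r,\cdot)$ exists. Partition $\mathbb R^d$ into cubes of small diameter $\rho$, and let $\pi$ be the partition of $\Omega^1$ induced by $X_r$. For $v\in\mathcal K_r$, let $\bar v$ be its conditional expectation given $\pi$. These $\bar v$ lie in a compact subset of $\mathcal T_r$, so the expansion in (3.2) is uniform over them. Apply Lemma 3.5 below at the point $X_r+h\bar v$, to a multiple of $v-\bar v$. For small $h$, uniformly in $v$, it gives
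$$|V(r,X_r+hv)-V(r,X_r+h\bar v)|\le Ch\rho^{1/6}.$$
Also $|\langle p_r,v-\bar v\rangle|\le C\|p_r-\bar p_r\|_{\mathbb H}$, where $\bar p_r$ is the conditional expectation of $p_r$ given $\pi$. This tends to $0$ with $\rho$, since $p_r$ is a function of $X_r$. Letting $h\to0$ and then $\rho\to0$ proves (3.3).

*Step 2: comparison of two controls.* Let $r=s+h<T$. Let $a$ be a control on $[s,r]$, and let $(X^a,m^a)$ be the solution starting from $X_s$. Since $b$ is bounded, $\|X^a_u-X_u\|_2\le Ch$ on $[s,r]$. The stochastic integrals in $X^a_r$ and $X_r$ therefore differ by $O(h^{3/2})$ in $L^2$. Also $\|X_u-X_r\|_2\le C\sqrt h$. Hence
$$\|X_r^a-X_r-hv\|_2\le Ch^{3/2},\qquad v:=\frac1h\int_s^r\big(b(r,X_r,m_r,a_u)-b(r,X_r,m_r,\alpha_u)\big)du\in\mathcal K_r .$$
Write
$$L^a_u=L(u,X^a_u,m^a_u,a_u),\qquad L_u=L(u,X_u,m_u,\alpha_u),$$
$$\mathfrak h_u(a)=L(u,X_u,m_u,a)+b(u,X_u,m_u,a)\cdot p_u .$$
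For $D\in\mathcal G_s$, definition (3.2) gives
$$\Big|\,\mathbb E\Big[\mathbf 1_D\Big(V(r,m_r^a)-V(r,m_r)+\int_s^r\big(L^a_u-L_u-\mathfrak h_u(a_u)+\mathfrak h_u(\alpha_u)\big)du\Big)\Big]\Big|\le h\,\epsilon(r,h),\tag{3.4}$$
where
$$\epsilon(r,h)=\mathbb E\,e_r(h)+C\sqrt h+\frac Ch\int_{r-h}^r\mathbb E|p_r-p_u|\,du .$$
This bound does not depend on $a$. By (3.3) and the continuity of translations in $L^1$, we have $\int_h^T\epsilon(r,h)\,dr\to0$.

*Step 3: the martingale.* We take suprema over $a$ in (3.4). By Lemma 3.4,
$$\sup_a\mathbb E\Big[\mathbf 1_D\Big(V(r,m^a_r)+\int_s^rL^a_u\,du\Big)\Big]=\mathbb E[\mathbf 1_DV(s,m_s)].$$
Choose a progressive maximizer of $\mathfrak h_u$ in case (I), or of $\mathbb E^\circ\mathfrak h_u$ in case (C). It is an admissible control, so
$$\sup_a\mathbb E\Big[\mathbf 1_D\int_s^r\big(\mathfrak h_u(a_u)-\mathfrak h_u(\alpha_u)\big)du\Big]=\mathbb E\Big[\mathbf 1_D\int_s^r\Delta_u\,du\Big].$$
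The continuous bounded process $M_t=V(t,m_t)+\int_0^t(\mathbb E^\circ L_u+\Delta_u)\,du$ therefore satisfies
$$|\mathbb E[\mathbf 1_D(M_{s+h}-M_s)]|\le h\,\epsilon(s+h,h).$$
Fix $t_1<t_2$ and $D\in\mathcal G_{t_1}$. Divide by $h$, integrate over $s\in[t_1,t_2-h]$, and let $h\to0$. This gives $\mathbb E[\mathbf 1_D(M_{t_2}-M_{t_1})]=0$. So $M$ is a $\mathbb G$-martingale, hence an $\mathbb F$-martingale.

By uniqueness of the weak Dirichlet decomposition, $M-M_0$ is the stochastic integral in (2.1) for $F=V$. At $t=T$, this is (3.1).

(iii) Take expectations in (3.1). ∎

The dynamic programming principle is standard, see [12, 20]. We include a short argument because there are infinitely many noises here.

**Lemma 3.4.** *The function $V$ is well defined, continuous, and Lipschitz in $\mu$ uniformly in time. For $s\le r\le T$, $\xi\in L^2(\mathcal F_s)$ and $D\in\mathcal G_s$,*
$$\mathbb E[\mathbf 1_DV(s,\xi)]=\sup_a\mathbb E\Big[\mathbf 1_D\Big(\int_s^rL^a_u\,du+V(r,m_r^a)\Big)\Big],\tag{3.5}$$
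*where the controlled state starts from $\xi$ at time $s$.*

*Proof.* By Gronwall's lemma, $J(s,\cdot,a)$ is Lipschitz in $L^2$, uniformly in $(s,a)$. Suppose that $\xi,\xi'\in L^2(\mathcal F_s^1)$ have the same law. The space $(\Omega^1,\mathcal F^1_s)$ is standard and atomless, so it has measure preserving automorphisms carrying $\xi$ arbitrarily close to $\xi'$. Extended by the identity on the increments of $W$ after $s$, they carry controls to controls. Hence $V$ depends only on the law. Realizing an optimal coupling on $\mathcal F_s^1$ gives the Lipschitz bound.

Let $r=T$. The inequality $\ge$ in (3.5) follows by conditioning on $\mathcal G_s$. For the converse, approximate $\xi$ by a countably valued $\mathcal G_s$-measurable element of $\mathbb H$. For each value, use a nearly optimal control that is independent of $\mathcal G_s$.

For general $r$, apply this case at times $s$ and $r$, and concatenate controls. Finally, (3.5) gives $|V(s,\mu)-V(r,\mu)|\le C\sqrt{r-s}$. ∎

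The last lemma says that the individual noise erases perturbations that have local mean zero. Its proof uses coupling by change of measure, in the manner of Arnaudon, Thalmaier and Wang [3].

**Lemma 3.5.** *Assume (I), and let $t<T$ and $0<\rho^{2/3}\le1\wedge(T-t)$. Let $\xi,v\in\mathbb H$ with $|v|\le1$. Let $\pi$ be a countable partition of $\Omega^1$ such that, on each cell, $\xi$ oscillates by at most $\rho$ and $v$ has mean zero. Then*
$$|V(t,\xi+hv)-V(t,\xi)|\le Ch\rho^{1/6},\qquad0<h\le\rho .$$

*Proof.* Only the joint law of $(\xi,v,\pi)$ matters, so we may take them $\mathcal F_t^1$-measurable. Set $\tau=\rho^{2/3}$ and $r=t+\tau$, and fix a control $a$. For $\lambda\in[0,h]$, let $(X^\lambda,m^\lambda)$ be the solution starting from $\xi+\lambda v$ at time $t$.

The running rewards on $[t,r]$ for $\lambda=0$ and $\lambda=h$ differ by at most $Ch\tau$. By Lemma 3.4, it suffices to show, uniformly in $a$, that
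$$\mathbb E\,\mathcal W_2(m_r^h,m_r^0)\le Ch\tau^{1/4}.\tag{3.6}$$

(i) The Lipschitz assumptions give
$$\|X_r^\lambda-X_r^{\lambda'}-(\lambda-\lambda')v\|_2\le C\sqrt\tau\,|\lambda-\lambda'|.$$
So $\lambda\mapsto X_r^\lambda$ is the integral in $L^2$ of a derivative $\dot X^\lambda$, with $\|\dot X^\lambda-v\|_2\le C\sqrt\tau$. For a.e. $\omega^0$, the curve $\lambda\mapsto m_r^\lambda$ solves the continuity equation with velocity $\mathbb E[\dot X^\lambda\mid X_r^\lambda,\mathcal G]$.

The $\mathcal W_2$-speed of a solution of the continuity equation is at most the $L^2$ norm of its velocity [1, Theorem 8.3.1]. Hence
$$\mathbb E\,\mathcal W_2(m^h_r,m^0_r)\le\int_0^h\big(\|\mathbb E[v\mid X_r^\lambda,\mathcal G]\|_2+C\sqrt\tau\big)\,d\lambda .$$
Since $|v|\le1$, the squared norm in this integral is bounded by the corresponding $L^1$ norm. So (3.6) follows once we show that
$$|\mathbb E[v\cdot\phi(X_r^\lambda,W^\circ)]|\le C\sqrt\tau\quad\text{for every Borel }\phi\text{ with }|\phi|\le1.\tag{3.7}$$

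(ii) Fix $\lambda$ and drop it from the notation. We regard $m$ as a given $\mathbb G$-adapted process, and write $b_u$ for the drift of $X$. Choose a $\pi$-measurable $c$ with $|c-X_t|\le2\rho$. Let $\bar X$ solve
$$d\bar X_u=\sigma(u,\bar X_u,m_u)\,dW_u+\sigma^\circ(u,\bar X_u,m_u)\,dW_u^\circ,\qquad\bar X_t=c.\tag{3.8}$$
Given $\pi$, the pair $(\bar X_r,W^\circ)$ is independent of $v$. Thus $\mathbb E[v\cdot\phi(\bar X_r,W^\circ)]=0$.

Let $\hat X$ solve (3.8) with the additional drift
$$\hat b_u=b_u+\frac{X_u-\hat X_u}{|X_u-\hat X_u|}\,\mathbf 1_{\{u<\vartheta\}},$$
where $\vartheta$ is the first time at which $\hat X$ meets $X$. Before $\vartheta$ the coefficients are bounded and locally Lipschitz, and after $\vartheta$ we have $\hat X=X$. On $[t,\vartheta)$, Itô's formula gives
$$d|X_u-\hat X_u|\le\big(C|X_u-\hat X_u|-1\big)\,du+d(\text{local martingale}).$$
Multiplying by $e^{-C(u-t)}$ and taking expectations, we get $\mathbb E[\vartheta\wedge r-t]\le C\rho$. Therefore
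$$\mathbb P(\hat X_r\ne X_r)\le C\rho/\tau=C\sqrt\tau .$$

The process $\hat X$ solves (3.8) with $W$ replaced by $\hat W=W+\int_t^\cdot\sigma^{-1}(u,\hat X_u,m_u)\,\hat b_u\,du$, and this integrand is bounded. By Girsanov's theorem on $[t,r]$, there is a probability $\hat{\mathbb P}$ under which $(\hat W,W^\circ)$ is a Brownian motion. It agrees with $\mathbb P$ on $\mathcal F_t$ and lies within $C\sqrt\tau$ of $\mathbb P$ in total variation.

By pathwise uniqueness, $(v,\hat X_r,W^\circ)$ has under $\hat{\mathbb P}$ the law of $(v,\bar X_r,W^\circ)$ under $\mathbb P$. So $v\cdot\phi(\hat X_r,W^\circ)$ has mean zero under $\hat{\mathbb P}$. The last two estimates now give (3.7). ∎

**Example 3.6.** (i) Let $A$ be the closed unit ball of $\mathbb R^d$, and take $b=a$, $\sigma=I$ and $L=0$. Let $g$ be any bounded Lipschitz function, for instance $g(\mu)=-\min\{1,\mathcal W_2(\mu,\nu_1),\mathcal W_2(\mu,\nu_2)\}$. As common noise fields, take
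$$c_\kappa\cos(\kappa\cdot x)\,e_j,\qquad c_\kappa\sin(\kappa\cdot x)\,e_j,\qquad\kappa\in\mathbb Q^d,\ 1\le j\le d,$$
where $(e_j)$ is the canonical basis, $c_\kappa>0$ and $\sum_\kappa c_\kappa^2(1+|\kappa|^2)<\infty$. The weights may be as small, and decay as fast, as one likes.

By injectivity of the Fourier transform, these fields span a dense subspace of every $L^2(\mu;\mathbb R^d)$, so (I) holds. Theorem 3.2 gives, for every control,
$$V(0,m_0)-J(0,X_0,\alpha)=\mathbb E\int_0^T\big(|D_mV(t,m_t,X_t)|-\alpha_t\cdot D_mV(t,m_t,X_t)\big)\,dt .$$
The optimal controls are exactly those equal to $D_mV/|D_mV|$ wherever $D_mV\ne0$.

(ii) The restriction to $\mathcal T_{t,\mu}$ cannot be removed. Let $d=2$, $A=[-1,1]$, $b=ae_1$, $\sigma=0$ and $L=0$, with the single common noise field $e_1$. Take $g(\mu)=1\wedge|\int x_2\,\mu(dx)|$. Then (C) holds and $V=g$. If $\int x_2\,m_0(dx)=0$, then $V$ fails to be differentiable in the direction $e_2$ at every point of every controlled flow. Theorem 3.2 applies, although $V$ is not $C^1$.
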